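# Sharp limits of Josephson phase diffusion in the SQUID ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a periodic current can enhance diffusion of the Josephson phase in an asymmetric SQUID at small noise intensity $D$. The answer changes abruptly at an explicit, flux-dependent capacitance. At or below this value, the supremum of the diffusion coefficient over all periodic currents is asymptotic to a constant divided by $\ln(1/D)$, and we find the constant. Above it, the supremum is exponentially large in $1/D$. Unbiased currents suffice in both cases. For slow harmonic driving at any capacitance, we bound the diffusion coefficient from below in terms of the dc voltage. Tuning the ac amplitude alone then amplifies free diffusion by a factor of order at least $1/[D\ln(1/D)]$. All results are proved analytically.

> The phase of a driven SQUID behaves like a Brownian particle in a rocked periodic landscape, and a well-chosen current makes it spread much faster than a free particle. Here we ask how fast it can possibly spread. With strong damping, a cloud of phases must be stretched at a barrier and compressed again in a well before it can split anew. The time needed for these two steps limits diffusion for every waveform. Once the most sharply curved well becomes underdamped, trajectories can overtake each other and this limit disappears.

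## I. Introduction

Spiechowicz and Łuczka [1] simulated phase diffusion in the three-junction SQUID ratchet [2] near its point of maximal efficiency. They found normal diffusion with a small coefficient $D_x$, which can be increased several times by adjusting the ac amplitude or the magnetic flux. Later work revealed long anomalous transients and a non-monotonic temperature dependence in this device [3].

Larger enhancements are known in related models. A rocked overdamped particle can diffuse faster than a free one [4]. Schreier *et al.* [5] made the ratio $D_x/D$ arbitrarily large in a sawtooth potential by repeatedly splitting the distribution at the barrier tops. In a smooth overdamped washboard at critical tilt, $D_x\sim D^{1/3}$ [6], and diffusion peaks appear at the edges of Shapiro steps [7]. With inertia and a dc bias, simulations and a two-state theory indicate exponential growth of $D_x$ with $1/D$ [8]. Under ac driving, simulations show giant oscillations with $D_x\approx30D$ at the maxima [9].

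Each of these studies treats a particular family of forces. To our knowledge, the optimum over all periodic forces has not been determined, nor has the amount of inertia needed for exponential enhancement. We settle both questions for the SQUID. The splitting mechanism and its binomial variance come from Ref. [5], and the idea that coexisting velocities cause giant diffusion comes from Refs. [8, 9]. We also use the known order-preserving property of strongly damped junctions [10]. The new results are the upper bound for all waveforms, its sharp constant, the exact threshold, and the proofs of the lower bounds.

Section II describes the model and Sec. III the transport quantifiers. The results are stated in Sec. IV and proved in Secs. V–VII. Section VIII summarizes them and lists what remains open.

## II. Model of the SQUID ratchet

In the dimensionless variables of Ref. [1], the phase obeys
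$$
C\ddot x+\dot x=-U'(x)+f(t)+\sqrt{2D}\,\xi(t),\qquad U(x)=-\sin x+\tfrac j2\cos(2x+\Phi). \tag{1}
$$
Here $C>0$ is the capacitance, $j>0$ the ratio of critical currents, $\Phi$ the flux, and $\xi=\dot W$ standard white noise. A *current* $f$ is any bounded, piecewise continuous function with some period $T$. It is *unbiased* if its mean is zero.

The extreme curvatures of the potential are
$$
\kappa_s=\max U''=U''(x_s),\qquad \kappa_u=\max(-U'')=-U''(x_u).
$$
They define a critical capacitance and, for $C\le C_*$, two rates:
$$
C_*=\frac1{4\kappa_s},\qquad
\lambda_s=\frac{1-\sqrt{1-4C\kappa_s}}{2C},\qquad
\lambda_u=\frac{\sqrt{1+4C\kappa_u}-1}{2C}. \tag{2}
$$
We take $0<D\le1$ and write $\ell=\ln(1/D)$. Positive constants $c,K$ may change from line to line and never depend on $D$. In Secs. III and V they do not depend on the current either. The symbol $o(1)$ refers to $D\to0$.

**Moving frame.** Write $f=C\ddot\psi+\dot\psi+b$, where $\dot\psi$ is continuous, $\dot\psi$ and $b$ are $T$-periodic, and $|b|$ is at most a fixed constant. Every current has such a representation with $b=0$. Then $y=x-\psi$ satisfies
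$$
C\ddot y+\dot y=g(t,y)+\sqrt{2D}\,\xi,\qquad g=-U'(y+\psi(t))+b(t). \tag{3}
$$
We have $|g|\le G$ and $|\partial_yg|\le K$ with fixed constants, however large $f$ is.

The state of the system is $z=(x,w)$ with $w=\dot y$, and its equations are $T$-periodic. We write $z+2\pi$ for a shift of $x$. Identifying such states gives the *cylinder*. The velocity $w(t)$ is the sum of $e^{-t/C}w(0)$, a term bounded by $G$, and a centered Gaussian variable of variance at most $D/C$. Thus
$$
\mathbb E|w(t)|\le e^{-t/C}|w(0)|+K_0,\qquad K_0=G+C^{-1/2}. \tag{4}
$$
We put $\rho=e^{-1/C}$ and $R=4K_0/(1-\rho)$.

**Effective forces.** Rapid switching of $\psi$ replaces $-U'$ by an average of its translates. The shifts $\theta\pm\pi/4$ cancel the second harmonic, and the shifts $\theta,\theta+\pi$ cancel the first. Four shifts spaced by $\pi/2$ cancel both. In addition to $b$, we can therefore realize the forces
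$$
0,\qquad 2^{-1/2}\cos(y+\theta),\qquad j\sin(2y+\theta),\qquad -U'(y+\theta) \tag{5}
$$
for any $\theta$.

More precisely, take any finite schedule of these forces. There is a smooth $\psi$, with prescribed end values and $\dot\psi=0$ at both ends, whose noiseless solutions approximate those of the schedule as closely as desired. The approximation is uniform for bounded initial velocities and bounded additional forces. Indeed, at fixed $y$ the time integral of the difference between the two forces tends uniformly to zero as the switching becomes fast. Since $\dot y$ is bounded, Gronwall's inequality applies. We call the resulting piece of current a *segment*. Segments do not depend on $D$.

**Noise as a small force.** Let $C\ddot n+\dot n+n=\sqrt{2D}\,\xi$, with $n=\dot n=0$ at the start of the time interval considered. Then $\tilde z=z-(n,\dot n)$ solves the noiseless equation with an additional force $e(t)$, where $|e|\le K|n|$.

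The *quiet event* is that $|n|+|\dot n|\le\sqrt D\,\ell$ for a time $\ell^2$. The process $(n,\dot n)$ is a stable Ornstein–Uhlenbeck process with variance $O(D)$. Gaussian tail bounds on unit intervals show that the quiet event fails with probability at most $D^{10}$ for small $D$.

## III. Quantifiers of transport and diffusion

For a bounded initial distribution, the dc voltage and the diffusion coefficient are
$$
\langle v\rangle=\lim_{t\to\infty}\frac{\mathbb E\,x(t)}t,\qquad
D_x=\lim_{t\to\infty}\frac{\operatorname{Var}x(t)}{2t}.
$$
Existence of such limits is standard for periodically forced Langevin dynamics [11]. We need estimates that are uniform in the current, so we derive them. The *overlap* of two laws is one minus their total variation distance.

**Lemma 1.** *Start two solutions at the same time from $z$ and $z'$. One time unit later, their laws on the plane have total variation distance at most $K|z-z'|/\sqrt D$ and overlap at least $\frac12e^{-K|z-z'|^2/D}$.*

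*Proof.* Let $d(t)$ be the cubic polynomial for which $(d,\dot d)$ goes from $z'-z$ to $0$ in unit time. If $y$ solves (3) from $z$, then $y+d$ solves it from $z'$ with the additional adapted force $C\ddot d+\dot d+g(t,y)-g(t,y+d)$. This force is at most $K|z-z'|$. By Girsanov's theorem, the final laws have relative entropy $S\le K|z-z'|^2/D$. Pinsker's inequality bounds their distance by $\sqrt{S/2}$, and the Bretagnolle–Huber inequality bounds their overlap below by $\frac12e^{-S}$ [12]. ∎

We next apply the argument of Harris' theorem [13]. Suppose that, in each time step of length $\tau\ge1$, the laws on the cylinder starting from any two states with $|w|+|w'|\le R$ overlap by at least $\alpha$. Put $\beta_0=\alpha/(4K_0)$ and consider
$$
\mathbf 1_{z\ne z'}\,[1+\beta_0(|w|+|w'|)].
$$
Use a maximal coupling and (4). If $|w|+|w'|\le R$, the expectation of this quantity is multiplied in one step by at most $\max(1-\alpha/2,\rho)$. Otherwise it is multiplied by at most $1-(1-\rho)\alpha/4$. After $n$ steps the distance between the laws is thus at most
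$$
K(1+|w|+|w'|)(1-c\alpha)^n. \tag{6}
$$
Lemma 1 always permits $\tau=1$ and $\alpha=\frac12e^{-K/D}$. Hence there is a unique $T$-periodic stationary regime on the cylinder, whose averages we denote by $\langle\cdot\rangle$. The convergence (6) is uniform in the current. Therefore $\langle v\rangle$, which is the period average of $f-\langle U'\rangle$, is continuous along continuous families of currents of fixed period.

Define
$$
h(t,z)=x+Cw+\chi(t,z),\qquad
\chi(t,z)=\int_t^\infty\big[\langle U'(x(s))\rangle-\mathbb E_{t,z}U'(x(s))\big]\,ds. \tag{7}
$$
This function is $T$-periodic and satisfies $h(t,z+2\pi)=h(t,z)+2\pi$. By (6), at the beginning of a step,
$$
|\chi|\le K(\tau/\alpha)(1+|w|). \tag{8}
$$
Since $d(x+Cw)=(\dot\psi+b-U')\,dt+\sqrt{2D}\,dW$, the process
$$
M_t=h(t,z(t))-\int_0^t(\dot\psi+b-\langle U'\rangle)\,ds
$$
is a martingale. Moreover, $x(t)-h(t,z(t))$ is bounded in $L^2$. Orthogonality of martingale increments, (6), and the bounded moments of $w$ now give
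$$
D_x=\lim_{t\to\infty}\frac{\mathbb E(M_t-M_0)^2}{2t}=\frac{\langle(M_T-M_0)^2\rangle}{2T}, \tag{9}
$$
where $M_T-M_0=h(0,z(T))-h(0,z(0))-\langle v\rangle T$.

Applying (8) to increments over unit time bounds $D_x$ from above. To see that $D_x>0$, note that $z(T)$ has a positive density on the plane, by Girsanov's theorem, while $h(0,\cdot)$ is not almost everywhere constant. Thus every current satisfies
$$
0<D_x\le e^{K/D}. \tag{10}
$$
In particular, the windows with diffusion exponent zero reported at $D>0$ in Ref. [1] are finite-time effects.

## IV. Regime of maximal diffusion: Main results

Let $\mathcal D(D)$ be the supremum of $D_x$ over all currents, with $C,j,\Phi$ fixed.

**Theorem 1.**

*(a) If $C\le C_*$, then*
$$
\mathcal D(D)=\frac{\lambda_u\lambda_s}{\lambda_u+\lambda_s}\;\frac{\pi^2+o(1)}{\ln(1/D)}. \tag{11}
$$

*(b) If $C>C_*$, then $e^{c/D}\le\mathcal D(D)\le e^{K/D}$ for all small $D$.*

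*Both statements remain true if only unbiased currents are allowed.*

The flux can switch the device between these regimes. For $j=1/2$ we have $U''=\sin x-\cos(2x+\Phi)$, so $C_*=1/8$ at $\Phi=0$ and $C_*=2/9$ at $\Phi=\pi$. For $1/8<C\le2/9$, half a flux quantum therefore turns exponential growth of $\mathcal D$ into logarithmic decay. The device of Ref. [1] has $j=1/2$, $\Phi=\pi/2$ and $C=0.496$. Its threshold is $C_*\approx0.142$, so it belongs to case (b).

The second result concerns the harmonic current used in Ref. [1].

**Theorem 2.** *Let $C>0$ be arbitrary, and let $U'$ have exactly two zeros per period, both simple. Given $a_1>0$, fix a sufficiently small $k>0$ and take $f=a\cos\omega t$ with $\omega=k/\ell$. Then, uniformly for $0\le a\le a_1$,*
$$
D_x\ge\pi\omega\,[\,p(1-p)-o(1)\,], \tag{12}
$$
*where $p$ is the fractional part of $\langle v\rangle/\omega$.*

*For $j=1/2$ and $\Phi=\pi/2$, the ratio $\langle v\rangle/\omega$ takes at least $c\ell$ different half-integer values as $a$ ranges over $(0,1)$. At the corresponding amplitudes, $D_x\ge(\pi k/4-o(1))/\ell$.*

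For this potential, the ac amplitude alone thus yields $D_x/D\ge c/[D\ln(1/D)]$. This exceeds the $D^{-2/3}$ law of Ref. [6]. When $C\le C_*$, Theorem 1 shows that no waveform improves it by more than a constant factor.

## V. Regime of small capacitance: Logarithmic ceiling

Assume $C\le C_*$. Put $u=x+2Cw$ and order states componentwise in $(x,u)$ [10]. Consider two solutions with the same noise, or two noiseless solutions, one of which feels an additional force $e$. Their difference $\Delta=(\Delta_1,\Delta_2)$ in these coordinates obeys
$$
\dot\Delta=A_{q(t)}\Delta+\begin{pmatrix}0\\2e\end{pmatrix},\qquad
A_q=\frac1{2C}\begin{pmatrix}-1&1\\1-4Cq&-1\end{pmatrix}, \tag{13}
$$
where $q(t)\in[-\kappa_u,\kappa_s]$ is a difference quotient of $U'$. The off-diagonal entries are nonnegative, so the dynamics preserves the order.

By (7), a difference of two values of $h$ is the long-time limit of the expected difference of $x+Cw=(x+u)/2$. Hence $h$ is nondecreasing. Together with its shift property, this gives
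$$
|h(t,z)-h(t,z')|\le\|z-z'\|+2\pi, \tag{14}
$$
where the norm is the maximum norm in $(x,u)$.

We need two consequences of (13). First, $A_q\le A_{-\kappa_u}$ entrywise, so the fundamental matrix grows at most like $Ke^{\lambda_ut}$. Second, with $\mathbf 1=(1,1)$,
$$
e^{A_{\kappa_s}t}\,\mathbf 1\ge c\,e^{-\lambda_st}\,\mathbf 1. \tag{15}
$$
For $C<C_*$ this follows from the positive eigenvector $(1,1-2C\lambda_s)$. For $C=C_*$ it follows from the triangular form of the matrix.

**Proof of the upper bound in (11).** Set
$$
t_u=\frac{\ell/2-2\ln\ell}{\lambda_u},\qquad t_s=\frac{\ell/2-2\ln\ell}{\lambda_s},\qquad \tau=t_u+t_s.
$$
Consider any time window of length $\tau$ and condition on its initial state. Measure time from the start of the window. Let $z^\circ$ be the noiseless solution from that state. On the quiet event,
$$
\|\tilde z(t_u)-z^\circ(t_u)\|\le K\sqrt D\,\ell\,e^{\lambda_ut_u}=K/\ell .
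$$

Let $\underline z$ be the noiseless solution with $\underline z(t_u)=z^\circ(t_u)-\pi\mathbf 1$. Then $\underline z+2\pi$ is also a solution. For small $D$, both gaps $\tilde z-\underline z$ and $\underline z+2\pi-\tilde z$ are at least $\mathbf 1$ at time $t_u$.

As long as a gap $\Delta$ is nonnegative, $A_q\Delta\ge A_{\kappa_s}\Delta$. The matrix $A_{\kappa_s}$ is stable, so (13) and (15) give, for $0\le t\le t_s$,
$$
\Delta(t_u+t)\ge\big(ce^{-\lambda_st}-K\sqrt D\,\ell\big)\mathbf 1\ge\sqrt D\,\ell\,(c\ell-K)\,\mathbf 1 .
$$
Neither gap closes, and both remain larger than $\|z-\tilde z\|$. On the quiet event we therefore have
$$
\underline z(\tau)\le z(\tau)\le\underline z(\tau)+2\pi .
$$
It follows that $h(\tau,z(\tau))$ lies within $\pi$ of the deterministic number $h(\tau,\underline z(\tau))+\pi$.

The force in (3) is bounded, so $\|z(\tau)-\underline z(\tau)\|$ has fourth moment at most $K\tau^4$. By (14) and the Cauchy–Schwarz inequality, the complement of the quiet event adds at most $K\tau^2D^5\le D$ to the mean square deviation.

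Every martingale increment over a window thus has variance at most $\pi^2+D$. Equation (9) yields, for small $D$ and every current,
$$
D_x\le\frac{\lambda_u\lambda_s}{\lambda_u+\lambda_s}\;\frac{\pi^2+D}{\ell-4\ln\ell}. \qquad ∎
$$

## VI. Regime of slow driving: Voltage and diffusion

The lower bounds in (11) and (12) rest on the following criterion.

**Lemma 2.** *Consider currents with $1\le T\le K\ell$. Suppose there are a fixed bounded set $Q$ and $\gamma>0$ such that, for small $D$:*

*(i) from every initial state with $|w|\le R$, the state $z(T)$ belongs to $Q+2\pi\mathbb Z$ with probability at least $1-D^\gamma$;*

*(ii) for any two initial states in $Q$, the laws of $z(T)$ on the plane are within $D^\gamma$ in total variation.*

*Then $D_x\ge(2\pi^2/T)[p(1-p)-o(1)]$, where $p$ is the fractional part of $\langle v\rangle T/2\pi$.*

*Proof.* Conditions (i) and (ii) allow $\tau=2T$ and $\alpha=1/2$ in (8). Thus $|\chi(0,z)|\le KT(1+|w|)$.

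For $z,z'\in Q$, couple the final states $Z,Z'$ maximally on the plane. The martingale property and the Cauchy–Schwarz inequality give
$$
|h(0,z)-h(0,z')|=\big|\mathbb E\,[h(0,Z)-h(0,Z')]\mathbf 1_{Z\ne Z'}\big|\le KTD^{\gamma/2}=o(1).
$$

In the stationary regime, $|w|\le R$ except with probability $e^{-c/D}$. Hence both $z(0)$ and $z(T)$ belong to $Q+2\pi\mathbb Z$ with probability $1-o(1)$. Put $Y=(M_T-M_0)/2\pi$. We have shown that $\langle\operatorname{dist}(Y+p,\mathbb Z)\rangle=o(1)$.

Every real $s$ satisfies $s(s-1)\ge-\operatorname{dist}(s,\mathbb Z)$. Taking $s=Y+p$ and using $\langle Y\rangle=0$ gives $\langle Y^2\rangle\ge p(1-p)-o(1)$. Now apply (9). ∎

The next two lemmas concern an interval on which $|f-F|\le\beta$ for a constant $F$, and we take $\psi=0$ there. The *dc flow* is the noiseless flow with current $F$.

**Lemma 3.** *Let the dc flow have a hyperbolic sink with slowest decay rate $\lambda$, and let $\varepsilon>0$. For every sufficiently small ball $Q$ around the sink, in a suitable norm, there are $\beta,\gamma>0$ with two properties for small $D$:*

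* *On the quiet event, $\tilde z$ cannot leave $Q$ or the concentric ball $\frac12Q$.*
* *At time $(1+\varepsilon)\ell/(2\lambda)+1$, the laws starting from any two points of $Q$ are within $D^\gamma$.*

*Proof.* Choose $\lambda'<\lambda$ with $(1+\varepsilon)\lambda'>\lambda$. In a suitable Euclidean norm, the vector field contracts at rate at least $\lambda'$ on a small ball $2Q$. This gives the invariance under small forces. On the quiet event, two solutions with the same noise stay in $2Q$. At time $(1+\varepsilon)\ell/(2\lambda)$ their distance is at most $KD^{(1+\varepsilon)\lambda'/(2\lambda)}$. The exponent exceeds $1/2$, so Lemma 1 completes the proof. ∎

The logarithmic exit time from a saddle is classical [14]. We need a version that allows a small time-dependent force and arbitrary initial positions.

**Lemma 4.** *Let the dc flow have a hyperbolic saddle with unstable rate $\lambda$. Let $O$ be an open subset of the cylinder. Assume that the saddle is the only dc trajectory that is defined for all real times, has bounded velocity, and avoids $O$.*

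*For every $\varepsilon>0$ there are $\beta,\gamma>0$ such that, for small $D$, the process $\tilde z$ visits $O$ by time $t_1=(1+\varepsilon)\ell/(2\lambda)$ with probability at least $1-D^\gamma$. This holds uniformly over initial states with velocity in a given bounded set.*

*Proof.* Choose a small $\delta$ so that $-U''\ge\kappa'>0$ within $2\delta$ of the saddle. We can arrange that the positive root $\lambda'$ of $C\lambda'^2+\lambda'=\kappa'$ satisfies $(1+\varepsilon)\lambda'>\lambda$.

There are $t_0$ and $\beta$ with the following property. If a solution with bounded velocity and additional force at most $2\beta$ avoids $O$ during $[t-t_0,t+t_0]$, then its position at time $t$ is within $\delta$ of the saddle. Otherwise the Arzelà–Ascoli theorem would produce a second complete dc trajectory avoiding $O$.

On the quiet event, failure to visit $O$ therefore confines $x$ within $2\delta$ of a single translate of the saddle during $[t_0,t_1-t_0]$. We bound the probability of this confinement.

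Let $\zeta=W(t_0+1)-W(t_0)$. Condition on the Brownian bridge over this unit interval and on all increments outside it. Then $\zeta$ is standard normal and acts as a constant force $\sqrt{2D}\,\zeta$ on that interval. If two values $\zeta<\zeta'$ both give confinement, the difference $d$ of the two solutions obeys
$$
C\ddot d+\dot d=q(t)d+\sqrt{2D}\,(\zeta'-\zeta)\mathbf 1_{[t_0,t_0+1]},\qquad q\ge\kappa',
$$
with zero initial data at $t_0$. Comparison with $q=\kappa'$ yields
$$
4\delta\ge d(t_1-t_0)\ge c\sqrt D\,(\zeta'-\zeta)e^{\lambda't_1}.
$$
The admissible values of $\zeta$ lie in an interval of length $KD^{-1/2}e^{-\lambda't_1}$. This is $K$ times a positive power of $D$. ∎

**Proof of Theorem 2.** Shift time so that $f=-a\sin\omega t$, and take $F=0$. Let $Q$ be a small ball around the sink, and let $O$ be the interior of $\frac12Q$.

The energy $H=Cw^2/2+U(x)$ decreases along the dc flow. A complete trajectory with bounded velocity therefore tends to an equilibrium in both time directions. If it avoids $O$, both limits are the saddle. Then $H$ is constant and the trajectory is the saddle itself, so Lemma 4 applies.

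We have $|f|\le\beta$ for $|t|\le\beta\ell/(a_1k)$. For small $k$, this time exceeds those required by Lemmas 3 and 4 with $\varepsilon=1$. Lemma 4 and the invariance of $\frac12Q$, used just before time $T$, give condition (i). Lemma 3, used just after time zero, gives (ii). Lemma 2 with $T=2\pi/\omega$ proves (12).

Now take $j=1/2$ and $\Phi=\pi/2$, so that $U'=-\cos x-\frac12\cos2x$. This function has two simple zeros, at $\cos x=(\sqrt3-1)/2$. On $(0,2\pi/3)$ it increases from its minimum $-3/2$ to its maximum $3/4$, with $U''>0$.

At $a=0$ the system is in equilibrium and $\langle v\rangle=0$. We show that $\langle v\rangle\ge c$ at $a=1$ by following $\tilde z$ for one period, starting in $Q$, on the quiet event.

During the first half-period, $f\in[-1,0]$ and the sink persists and is uniformly hyperbolic. A solution starting sufficiently close to such a slowly moving sink stays close to it under a small additional force [15]. The displacement is therefore $O(1)$.

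Divide the second half-period into three parts, using a small constant $\eta$.

* Where $f<\eta$, the displacement is at least $-K\eta/\omega$, because the velocity is bounded.
* Where $\eta\le f\le7/8$, the identity $\dot H=-w^2+(f+e)w$ gives $w\ge(\dot H-ew)/f$. The energy is bounded and $f$ is monotone on each of the two intervals. Integration by parts shows that the displacement is at least $-K/\eta-o(1)$.
* Where $f>7/8$, the variable $x+Cw$ grows at rate at least $1/8-o(1)$, for a time $2\arccos(7/8)/\omega$.

For small fixed $\eta$, the total displacement is at least $c/\omega$. The exceptional events have probability $O(D^\gamma)$, and the displacement has $L^2$ norm $O(T)$, so they contribute $o(1)$ to its stationary mean. Thus $\langle v\rangle\ge c$. By continuity in $a$, the ratio $\langle v\rangle/\omega$ takes every half-integer value between $0$ and $c/\omega$. ∎

**Proof of the lower bound in (11).** Assume $C\le C_*$ and fix $\varepsilon>0$. Let $Q$ be the ball from Lemma 3 around $(x_s,0)$ for $F=U'(x_s)$. One period of the current consists of four stages.

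1. *Compression.* Apply $f=U'(x_s)+\theta/t_c$ for a time $t_c=(1+\varepsilon)\ell/(2\lambda_s)+1$. The parameter $\theta$ ranges over a fixed interval $[0,\theta_1]$.
2. *Balancing.* For one time unit apply $f=C\ddot\psi+\dot\psi$, where $\dot\psi$ is a smooth bump of fixed shape and area $J$. Choose $J$ to make the whole current unbiased. Then $J=J_0-\theta$, with $J_0$ independent of $\theta$.
3. *Stretching.* Apply $f=U'(x_u)$ for a time $(1+\varepsilon)\ell/(2\lambda_u)$.
4. *Collection.* Apply the segment constructed below.

Stage 1 gives condition (ii) by Lemma 3, since $\theta/t_c\to0$.

In stage 3 the force is $g_0(x)=U'(x_u)-U'(x)$. Choose a small $s$ such that $g_0>0$ on $(x_u,x_u+s]$ and $g_0<0$ on $[x_u-s,x_u)$. Comparison with constant solutions in (13) shows that a square $[s_1,s_2]^2$ in the $(x,u)$ plane is invariant under small forces whenever $g_0(s_1)>0>g_0(s_2)$. In particular, this holds for the closure of
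$$
O=(x_u+s,\;x_u+2\pi-s)^2 .
$$

To verify the assumption of Lemma 4, compare a complete dc trajectory of bounded velocity with any translate of the saddle. If $\Delta_1\Delta_2<0$ at some time, order preservation forces this at all earlier times. Equation (13) then makes $|\Delta_1|$ grow exponentially backward in time. This is impossible, since $2C|w|=|\Delta_2-\Delta_1|\ge|\Delta_1|$.

The trajectory is thus comparable with every translate of the saddle. Up to a shift, it lies in the invariant square $[x_u,x_u+2\pi]^2$. Its energy in the tilted potential decreases, so it converges to an equilibrium. Unless it is a corner equilibrium, it cannot converge to one: near the lower corner, $(x+u)/2$ exceeds $x_u$ and has derivative $g_0(x)\ge0$, and the upper corner is analogous. All other equilibria in the square belong to $O$. This verifies the assumption.

Consequently, with probability $1-O(D^\gamma)$, stage 3 ends in the square $[x_u+s/2,\,x_u+2\pi-s/2]^2$ modulo $2\pi$.

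For stage 4, let $\psi$ go from $x_u$ to $x_s-\pi$ and use the effective force $2^{-1/2}\sin y$. This force is an average of translates of $-U'$, so its flow preserves the order. The lower and upper corners of the square have zero velocity and energy below the barriers. Both converge to $(y,w)=(\pi,0)$, and hence the whole square converges uniformly. A sufficiently long segment therefore maps it into $\frac12Q$. This proves (i), after decreasing $\gamma$.

It remains to choose $\theta$. Outside an event of probability $O(D^\gamma)$, the stationary displacement in stage 2 is $J+O(1)$. In the other stages it is $O(1)$: the solution remains in a ball in stage 1, remains in an invariant square of bounded size in stage 3, and stage 4 has fixed length. The displacement minus $J$ has $L^2$ norm $O(T)$, so the exceptional event is negligible. Hence, for small $D$,
$$
|\langle v\rangle T-J_0+\theta|\le K,
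$$
with $K$ independent of $\theta_1$.

Take $\theta_1>2K+2\pi$. By continuity, some $\theta$ gives $p=1/2$. Lemma 2 then yields
$$
D_x\ge\frac{\pi^2-o(1)}{2T},\qquad T=(1+\varepsilon)\frac\ell2\Big(\frac1{\lambda_u}+\frac1{\lambda_s}\Big)+O(1).
$$
Since $\varepsilon$ is arbitrary, Theorem 1(a) follows. ∎

## VII. Regime of large capacitance: Giant diffusion

Assume $C>C_*$. The upper bound in Theorem 1(b) is (10). For the lower bound we construct two stable motions with different voltages and repeatedly divide the phase distribution between them.

**Overtaking cycle.** We use effective forces that all vanish at $y=0$, so that $(0,0)$ is a solution throughout. Follow a second noiseless solution, starting from $(\pi,0)$, through this schedule.

1. Apply $2^{-1/2}(\cos y-1)$ briefly, and then zero force for a long time. The first force lowers $y+Cw$ slightly. The second conserves it while $w$ decays. The state approaches $(\pi-\sigma,0)$ for some $\sigma\in(0,\pi)$.
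2. Apply $-2^{-1/2}\sin y$. The energy is below the barriers, so the state approaches the origin. By uniqueness it never reaches the origin.
3. Apply $U'(x_s)-U'(x_s+y)$. Because $4C\kappa_s>1$, the origin is now a stable focus. The solution spirals around it and reaches a point $(-s,0)$ with $0<s<\pi$. Stop at that moment.
4. Apply $2^{-1/2}\sin y$. The state is to the left of the barrier at zero and has less energy, so it approaches $(-\pi,0)$.
5. Apply $-j\sin2y$, for which both $(0,0)$ and $(-\pi,0)$ are sinks.

Choose the durations in steps 1, 2 and 4 long enough to enter the basin needed in the following step. By continuity, there is a small closed ball $\mathcal B$ around the origin such that steps 1–4 map $\mathcal B$ and $\mathcal B+\pi$ into the basins of the two final sinks. A long enough step 5 then gives
$$
\mathcal B\longrightarrow\operatorname{int}\mathcal B,\qquad
\mathcal B+\pi\longrightarrow\operatorname{int}(\mathcal B+\pi)-2\pi. \tag{16}
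$$
These strict inclusions persist for an approximating segment with $\psi=0$ at both ends. We call this segment the *cycle*.

By Gronwall's inequality and a Gaussian tail bound, noise violates (16) with probability at most $e^{-c_0/D}$ for some $c_0>0$. Put $N=\lfloor e^{c_0/D}/4\rfloor$. From any point of either ball, $N$ consecutive cycles all succeed with probability at least $3/4$.

**Transfer segment.** For any $\varepsilon,\eta>0$, there is a segment with the following property for small $D$. From any state with $|w|\le R$, and for any target $x_*$ with $|x_*-x|\le2\pi$, it ends within $\eta$ of $(x_*,0)$ with probability at least $\frac14e^{-\varepsilon/D}$.

To construct it, take zero effective force for a time $t_0$. An additional constant force $F_*=(x_*-x-Cw)/t_0$ brings $y+Cw$ exactly to $x_*$. For large $t_0$, it also makes the final velocity small and satisfies $F_*^2t_0/2\le\varepsilon$, uniformly in the initial state and the target.

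Choose an accurate approximating segment with $\psi=0$ at both ends. With $F_*$ added, the noisy solution ends within $\eta$ of the target with probability at least $1/2$. The Girsanov density associated with $F_*$ has second moment $\exp[F_*^2t_0/(2D)]$. By the Cauchy–Schwarz inequality, the probability without $F_*$ is at least $\frac14e^{-\varepsilon/D}$.

**Proof of the lower bound in Theorem 1(b).** Take $\eta$ smaller than the radius of $\mathcal B$. One period consists of a transfer segment, $N$ cycles, another transfer segment, and a balancing pulse of unit length as in Sec. VI. The current is unbiased and $T\le KN$.

Start two copies from the same state with $|w|\le R$, and run them independently until the balancing pulse. Choose an integer $m$ with $|x-2\pi m|\le\pi$. With probability at least $ce^{-4\varepsilon/D}$, all of the following occur:

* The first transfer puts the copies in $\mathcal B+2\pi m$ and $\mathcal B+\pi+2\pi m$, respectively.
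* All cycles succeed.
* The second transfer puts them within $\eta$ of $(2\pi m,0)$ and $(2\pi(m-N),0)$, respectively.

Lemma 1 is uniform in the current, so it applies during the pulse. We can couple the two copies there so that their final states satisfy $Z=Z'+2\pi N$ with conditional probability at least $\frac12e^{-K\eta^2/D}$.

The states $Z$ and $Z'$ have the same law. Therefore
$$
4\operatorname{Var}[h(0,Z)\mid z(0)]\ge\mathbb E\,[h(0,Z)-h(0,Z')]^2\ge cN^2e^{-(4\varepsilon+K\eta^2)/D}.
$$
The stationary probability of $|w|\le R$ is at least $1/2$, so (9) gives
$$
D_x\ge cN\,e^{-(4\varepsilon+K\eta^2)/D}.
$$
The constant $c_0$ was fixed before $\varepsilon$ and $\eta$, and the constant $K$ in the exponent depends on neither. Choosing $4\varepsilon+K\eta^2<c_0/2$ gives $D_x\ge e^{c_0/(2D)}$ for small $D$. ∎

## VIII. Summary

We have determined the low-temperature limits of phase diffusion in the SQUID ratchet under periodic driving. For $4C\max U''\le1$, the optimum is given by (11). It corresponds to one even splitting between neighboring wells in the shortest time needed to stretch a thermal cloud and compress it again. For every larger capacitance, the optimum grows exponentially with $1/D$. The threshold is explicit and can be crossed by changing the flux.

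For the potential of Ref. [1] and any capacitance, a slow harmonic current already gives an unbounded enhancement over free diffusion. It does so at amplitudes identified by a measurable condition: the dc voltage lies halfway between consecutive integer Shapiro steps.

The results are asymptotic and do not give the value of $D_x$ at the operating point simulated in Ref. [1]. The extremal currents depend on $D$, their amplitudes are unrestricted, and the current used for Theorem 1(b) has an exponentially long period. We have not determined the best exponent in that regime or the best constant for harmonic currents. It also remains open whether harmonic currents alone give exponential enhancement for every $C>C_*$.
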